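# Two-sided quantum discord of Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discord of Gaussian states when both parties measure, and maximize the mutual information of their outcomes over all local POVMs. For sufficiently noisy states of any number of modes the optimum is Gaussian, and collective measurements on many copies give no advantage. For squeezed thermal states (STS) we obtain closed formulas. Double heterodyne detection is optimal when $(\tilde d_--\frac12)\min(N_A,N_B)\ge1$, where $\tilde d_-$ is the smaller symplectic eigenvalue of the partial transpose and $N_A,N_B$ are the mean photon numbers. Double homodyne detection is optimal for separable STS with $N_A,N_B\le\frac16$. In contrast, an explicit non-Gaussian POVM outperforms heterodyne detection on every entangled STS and on some separable ones. For bright STS at fixed $\tilde d_-$, Gaussian measurements are optimal if and only if $\tilde d_->\frac12$.

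---

Part of the correlations in a bipartite quantum state may be out of reach of local measurements, even when the state is separable. Quantum discord quantifies this part as the mutual information that is lost when one subsystem is measured [1]. Giorda and Paris [2] and Adesso and Datta [3] brought the notion to continuous variables by restricting the optimization to Gaussian measurements. The main result of Ref. [2] is that, within this class, heterodyne detection extracts the most information from an STS. The restriction was later removed for a family of states that includes the STS [4]. Recently, Gaussian decompositions were shown to attain the entanglement of formation for two modes [5] and for any number of modes [6]. Through the Koashi–Winter relation [7], this settles the optimality of Gaussian measurements for the one-sided discord of every Gaussian state.

These results leave one subsystem unmeasured. The correlations that actually appear in the records of two laboratories are described by the symmetric, or two-sided, discord [8], also known as the ameliorated measurement-induced disturbance. Here the optimization is bilinear in two POVMs, and it does not reduce to a minimum output entropy. Mišta *et al.* [9] solved its Gaussian restriction for STS. They also showed that the restriction matters: photon counting does better on pure states and on some mixed ones. Later work likewise kept to Gaussian measurements [10]. Holevo's results on Gaussian ensembles [11] apply when one of the two measurements is already Gaussian. To our knowledge, no Gaussian strategy has been proved optimal for the unrestricted problem on any correlated state. In this Letter we give such a proof for large families of states. We also show that, for bright STS, Gaussian optimality ends at the separability threshold.

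Let us first recall the definitions. Logarithms are natural, the vacuum has covariance matrix $\mathbb I/2$, and a real symmetric matrix $\tau$ is called physical if $\tau+i\Omega/2\ge0$, with $\Omega$ the symplectic form. The Gaussian state $\varrho$ has zero mean and covariance matrix $\sigma$, with blocks $\sigma_A,\sigma_B,\sigma_{AB}$. If $X$ and $Y$ are the outcomes of local POVMs and $I(\varrho)$ is the quantum mutual information, the extractable information and the two-sided discord are

$$J_2(\varrho)=\sup I(X;Y),\qquad C_2(\varrho)=I(\varrho)-J_2(\varrho). \tag{1}$$

In $J_2(\varrho^{\otimes L})$ each party may measure its $L$ systems collectively. Mutual information is the supremum of its values on finite partitions of the two outcome spaces [12], so in proving upper bounds we may assume finitely many outcomes.

A Gaussian measurement on party $j=A,B$ is specified by a physical matrix $\Gamma_j$. Heterodyne detection has $\Gamma_j=\mathbb I/2$, and homodyne detection is a limiting case. With $\Gamma=\Gamma_A\oplus\Gamma_B$, the outcomes have covariance $Q=\sigma+\Gamma$ and mutual information

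$$I_G(\Gamma)=\frac12\ln\frac{\det Q_A\det Q_B}{\det Q}. \tag{2}$$

Its gradient with respect to $\Gamma_j$ is $-\Lambda_j/2$, where $\Lambda_j=(Q^{-1})_{jj}-Q_j^{-1}\ge0$. We call $\Gamma$ *stationary* if $\mathrm{Tr}\,\Lambda_j(\Gamma'-\Gamma_j)\ge0$ for both $j$ and every physical $\Gamma'$. Physical matrices form a convex set, so every maximizer of $I_G$ is stationary.

We begin with a general result, valid for any number of modes.

**(I)** *If $\Gamma$ is stationary and $\sigma\ge7\Gamma$, then $J_2(\varrho^{\otimes L})=L\,I_G(\Gamma)$ for every $L$.*

We derive it from a finer criterion, which will also serve for STS. We allow any invertible linear change of the phase-space coordinates of each party, with $\Omega$ transformed along with the covariance matrices.

*Let $\Gamma$ be stationary, and suppose that in suitable coordinates*

$$Q_j=g_j\mathbb I+\mathrm{diag}(\kappa_i),\qquad Q_{AB}=\mathrm{diag}(\kappa_i), \tag{3}$$

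*with $\kappa_i\ge0$, padded with zeros if the dimensions differ. Suppose also that there are numbers $0<n_j<g_j$ such that*

$$2\Gamma_j\le(g_j-n_j)\mathbb I,\qquad \frac{n_j}{g_j}+\frac{n_j+\kappa_i}{g_j+\kappa_i}\ge1\quad\text{whenever }\kappa_i>0. \tag{4}$$

*Then $J_2(\varrho^{\otimes L})=L\,I_G(\Gamma)$ for every $L$.*

To deduce (I), choose canonical-correlation coordinates, in which $Q_j=\mathbb I$ and $Q_{AB}=\mathrm{diag}(r_i)$ with $0\le r_i<1$. Taking Schur complements in $Q\ge8\Gamma$ gives $8\Gamma_j\le\mathrm{diag}(1-r_i^2)\le2\,\mathrm{diag}(1-r_i)$. After dividing the $i$th coordinates by $\sqrt{1-r_i}$, Eqs. (3) and (4) hold with $g_j=1$, $n_j=\frac12$ and $\kappa_i=r_i/(1-r_i)$.

The hypotheses of the criterion pass to tensor powers, because the diagonal blocks of a physical matrix are physical. It is therefore enough to prove $I(X;Y)\le I_G(\Gamma)$ for $L=1$. The proof combines the quantum Cramér–Rao bound with heat-flow arguments of the kind used by Stam [13] and in stochastic representations of entropy [14]. A non-Gaussian pair of measurements can gain by correlating the biases of the two parties' estimates. We show that these biases cost at least as much Fisher information as they gain.

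We need two facts about a single party. The first is the bound of Yuen and Lax [15]. For any POVM $\{\Pi_x\}$, the Fisher matrix $F$ for the mean $w$ of a Gaussian state with covariance $\tau$ obeys

$$F\ge F(\tau+i\Omega/2)F. \tag{5}$$

Indeed, let $Z=\sum_x\nabla\ln p(x|w)\,\Pi_x$, and let $\hat r$ be the vector of centered quadratures. The operator Schwarz inequality gives $F\ge\langle ZZ^T\rangle$, and Wick's theorem gives $\langle\hat rZ^T\rangle=(\tau+i\Omega/2)F$. Positivity of $\langle(Z-F\hat r)(Z-F\hat r)^T\rangle$ then yields Eq. (5). The solutions of Eq. (5) form a convex set and satisfy $F\le\tau^{-1}$. For invertible $F$, Eq. (5) says that $F^{-1}-\tau$ is physical.

Now fix the POVM of party $j$. For $2\Gamma_j\le K\le Q_j$, let $p_K(x|w)$ be its outcome distribution on the Gaussian state with mean $w$ and covariance $K-\Gamma_j$. Draw $w$ from the centered Gaussian of covariance $Q_j-K$, so that the average state is $\varrho_j$. Define

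$$\hat x_K=K\nabla\ln p_K(X|w),\qquad E_K=K-\mathbb E\,\hat x_K\hat x_K^T.$$

The logarithmic derivative is set to zero wherever $p_K$ vanishes; $\nabla p_K$ vanishes there too. The matrix $E_K$ measures the shortfall in Fisher information relative to the measurement $\Gamma_j$.

Let $\bar F$ be the averaged Fisher matrix at $K=2\Gamma_j$. Both $\bar F$ and $(2\Gamma_j)^{-1}$ satisfy Eq. (5) with $\tau=\Gamma_j$, and so does $F_t=(1-t)(2\Gamma_j)^{-1}+t\bar F$. Hence $F_t^{-1}-\Gamma_j$ is physical for $0\le t<1$. Stationarity, to first order in $t$, gives

$$\mathrm{Tr}\,\Lambda_jE_{2\Gamma_j}\ge0. \tag{6}$$

The second fact compares two levels $K'\le K$. Write the mean at level $K'$ as $w+z$, with $z$ an independent centered Gaussian of covariance $K-K'$. Differentiation and Gaussian integration by parts give

$$\mathbb E[\hat x_{K'}|X,w]=K'\nabla\ln p_K,\qquad \mathbb E[z|X,w]=(K-K')\nabla\ln p_K.$$

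Thus $\hat x_K=\mathbb E[z+\hat x_{K'}|X,w]$. Since $\mathbb E[\hat x_{K'}|w,z]=0$, it follows that $E_K-E_{K'}$ is the covariance matrix of $\hat x_K-z-\hat x_{K'}$. Conditioning on $w$ and $z$, we obtain

$$E_K-E_{K'}\ge\mathbb E\,\delta\delta^T,\qquad \delta=\mathbb E[\hat x_K|w,z]-z. \tag{7}$$

In particular, $E_K$ is nondecreasing in $K$.

We now consider both parties. By Eqs. (3) and (4), $\varrho$ is obtained from the product state with covariances $g_j\mathbb I-\Gamma_j$ by a common random displacement, whose $i$th component has variance $\kappa_i$. Split this displacement as $w_s+z_s$, a sum of independent Gaussians in which the $i$th component of $z_s$ has variance $\min(s,\kappa_i)$. The function $f(s)=I(X;Y|w_s)$ is continuous, vanishes at $s=0$, and equals $I(X;Y)$ at $s=\max_i\kappa_i$.

The conditional probabilities solve the heat equation in the coordinates with $\kappa_i>s$. For $s>0$ they are Gaussian convolutions of bounded nonnegative functions. Those that are not identically zero therefore have bounded derivatives and logarithms of at most quadratic growth, and we may differentiate the conditional entropies under the integral. This gives

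$$2f'(s)=\sum_{i:\,\kappa_i>s}\mathbb E\big[\zeta_A^2+\zeta_B^2-\zeta^2\big], \tag{8}$$

where $\zeta_A,\zeta_B,\zeta$ are the derivatives of $\ln p(X|w_s)$, $\ln p(Y|w_s)$, $\ln p(X,Y|w_s)$ along the $i$th coordinate.

Fix one such coordinate, and set

$$K_j=g_j+s,\qquad \Delta=K_AK_B-s^2,\qquad \omega=\frac{g_Ag_B}{\Delta^2},\qquad \hat x_j=K_j\zeta_j.$$

We have $\mathbb E\,\zeta\zeta_j=\mathbb E\,\zeta_j^2$. Using $\zeta^2\ge2\zeta\zeta_0-\zeta_0^2$ with $\zeta_0=(g_B\hat x_A+g_A\hat x_B)/\Delta$, we find

$$\mathbb E\big[\zeta_A^2+\zeta_B^2-\zeta^2\big]\le\sum_j\frac{g_j^2s^2}{K_j^2\Delta^2}\,\mathbb E\hat x_j^2+2\omega\,\mathbb E\hat x_A\hat x_B. \tag{9}$$

Here $\hat x_j$ is the $i$th component of $\hat x_K$ for $K=g_j\mathbb I+\mathrm{diag}(\min(s,\kappa_l))$. Hence $\mathbb E\hat x_j^2=K_j-e_j$, with $e_j=(E_K)_{ii}$. Let $z$ be the $i$th component of $z_s$, and let $\delta_j=\mathbb E[\hat x_j|w_s,z_s]-z$. Integration by parts gives $\mathbb E\,z\hat x_j=s(1-e_j/K_j)$. Since $X$ and $Y$ are independent given $w_s$ and $z_s$,

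$$\mathbb E\hat x_A\hat x_B=s-\frac{se_A}{K_A}-\frac{se_B}{K_B}+\mathbb E\,\delta_A\delta_B.$$

The right-hand side of Eq. (9) therefore equals

$$\ell'(s)-\sum_j\lambda_j'(s)\,e_j+2\omega\,\mathbb E\,\delta_A\delta_B,\qquad \ell=\ln\frac{K_AK_B}{\Delta},\quad \lambda_j=\frac{s^2}{K_j\Delta}. \tag{10}$$

In obtaining this form we used

$$\ell'=\sum_j\frac{g_j^2s^2}{K_j\Delta^2}+2\omega s,\qquad \lambda_A'=\frac{g_As\,(g_As+2g_BK_A)}{K_A^2\Delta^2},$$

and the same formula with $A\leftrightarrow B$.

The last term of Eq. (10) is the possible gain from correlated biases. To bound it, apply Eq. (7) with $K'=(g_j-n_j)\mathbb I$. The $i$th component $\tilde\delta_j$ of the resulting bias is a function of $w_s$ and of $z_s+z'$, where $z'$ is independent Gaussian noise of covariance $n_j\mathbb I$. It has zero mean given $w_s$, and $\delta_j=\mathbb E[\tilde\delta_j|w_s,z_s]$. Every squared correlation coefficient between $z_s+z'$ and $z_s$ is at most $\eta_j=s/(s+n_j)$. Expanding in Hermite polynomials, as in Gebelein's inequality [16], we get $\mathbb E\delta_j^2\le\eta_j\,\mathbb E\tilde\delta_j^2$. Since $K'\ge2\Gamma_j$, Eq. (7) then gives

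$$\mathbb E\delta_j^2\le\eta_j\,\tilde e_{ij}(s),\qquad \tilde e_{ij}(s)=(E_K-E_{2\Gamma_j})_{ii}.$$

The function $\tilde e_{ij}$ is nonnegative and nondecreasing.

Now use $2\delta_A\delta_B\le\delta_A^2+\delta_B^2$ and integrate Eq. (8). Because $\sum_i\ell(\kappa_i)=2I_G$ and $\Lambda_j=\mathrm{diag}(\lambda_j(\kappa_i))$, we arrive at

$$2I(X;Y)\le2I_G-\sum_j\mathrm{Tr}\,\Lambda_jE_{2\Gamma_j}-\sum_{i,j}\int_0^{\kappa_i}(\lambda_j'-\omega\eta_j)\,\tilde e_{ij}\,ds. \tag{11}$$

By Eq. (6), it remains to show that each integral is nonnegative. The ratio

$$\frac{\lambda_A'}{\omega\eta_A}=\Big(2+\frac{g_As}{g_BK_A}\Big)\frac{s+n_A}{s+g_A}$$

increases with $s$, and likewise for $B$. Thus $\lambda_j'-\omega\eta_j$ changes sign at most once, from negative to positive. As $\tilde e_{ij}$ is nonnegative and nondecreasing, it suffices to prove $\int_0^\kappa\omega\eta_j\,ds\le\lambda_j(\kappa)$ for $\kappa=\kappa_i>0$.

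Change variable to $y=s\Delta(\kappa)/[\kappa\Delta(s)]\in[0,1]$, for which $\omega\,ds=\kappa\,dy/\Delta(\kappa)$. Then

$$\frac1s=\frac1\kappa+\Big(\frac1\kappa+\frac1{g_A}+\frac1{g_B}\Big)\frac{1-y}{y}.$$

Dropping the reciprocal of the other party's $g$, we find

$$\eta_j\le\frac{\kappa}{\kappa+g_j}\,\frac{y}{\xi y+\xi_0(1-y)},\qquad \xi=\frac{n_j+\kappa}{g_j+\kappa}\ \ge\ \xi_0=\frac{n_j}{g_j}.$$

The fraction involving $y$ is concave. Its average over $[0,1]$ is therefore at most its midpoint value $1/(\xi+\xi_0)$, which is at most one by Eq. (4). The integral is thus at most $\kappa^2/[(\kappa+g_j)\Delta(\kappa)]=\lambda_j(\kappa)$. This proves the criterion, and with it (I).

Result (I) has two direct consequences. First, suppose that $\varrho$ is invariant under a phase shift of all the modes of $A$ together with an equal, or an opposite, shift of all the modes of $B$. For heterodyne detection $\Lambda_j$ then commutes with $\Omega$. Hence $\mathrm{Tr}\,\Lambda_j(\Gamma'-\mathbb I/2)$ is a nonnegative combination of mean photon numbers, and $\Gamma=\mathbb I/2$ is stationary. *Heterodyne detection is optimal for all such states with $\sigma\ge\frac72\mathbb I$.*

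Second, *if $\sigma_{AB}$ is square and invertible, Gaussian measurements are optimal for the state with covariance $t\sigma$ for all sufficiently large $t$.* Indeed, with $P_j=(\sigma_j+\Gamma_j/t)^{-1}$ we have $I_G=-\frac12\ln\det(\mathbb I-P_A\sigma_{AB}P_B\sigma_{AB}^T)$. On the compact set $0\le P_j\le\sigma_j^{-1}$ this function is continuous and has its unique maximum at $P_j=\sigma_j^{-1}$. Heterodyne detection approaches that maximum as $t\to\infty$, so every $\Gamma$ that performs at least as well satisfies $\|\Gamma\|=o(t)$, uniformly. For large $t$ a maximizer therefore exists and obeys $t\sigma\ge7\Gamma$.

For STS we can be much more precise. Here $\sigma_A=a\mathbb I$, $\sigma_B=b\mathbb I$ and $\sigma_{AB}=\mathrm{diag}(c,-c)$, with $c>0$. The mean photon numbers are $N_A=a-\frac12$ and $N_B=b-\frac12$. We set

$$\nu=\tilde d_--\tfrac12,\qquad r^2=\frac{c^2}{(N_A+1)(N_B+1)}.$$

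The state is separable if and only if $\nu\ge0$ [17]. Moreover, $\nu$ is the smaller root of $(N_A-\nu)(N_B-\nu)=c^2$. Double heterodyne and double homodyne detection give, respectively,

$$J_{\rm het}=-\ln(1-r^2),\qquad J_{\rm hom}=-\tfrac12\ln\big(1-c^2/ab\big).$$

**(II)** *If $\nu\min(N_A,N_B)\ge1$, then $J_2(\varrho^{\otimes L})=LJ_{\rm het}$ for every $L$. In particular,*

$$C_2(\varrho)=h(a)+h(b)-h(d_+)-h(d_-)+\ln(1-r^2), \tag{12}$$

*where $d_\pm$ are the symplectic eigenvalues of $\sigma$ and $h(x)=(x+\frac12)\ln(x+\frac12)-(x-\frac12)\ln(x-\frac12)$.*

Heterodyne detection is stationary by the phase symmetry just discussed. Reverse the sign of the momentum of $B$, and divide the coordinates of party $j$ by $\sqrt{N_j-\nu}$. Equation (3) then holds with $\kappa_i=1$ and $g_j=(1+\nu)/(N_j-\nu)$. With $n_j=\nu/(N_j-\nu)$, the first condition in Eq. (4) is an equality. The second reads $\nu/(\nu+1)+N_j/(N_j+1)\ge1$, which is $\nu N_j\ge1$. This proves (II).

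At low energy the optimal measurement is instead projective.

**(III)** *If $\nu\ge0$ and $N_A,N_B\le\frac16$, then $J_2(\varrho^{\otimes L})=LJ_{\rm hom}$ for every $L$.*

We use the same coordinates for $L$ copies, but now take $\Gamma=0$, so that $K_j$ is the variance of the conditional state itself. Equation (3) holds with $2L$ values $\kappa_i=1$ and $g_j=(\nu+\frac12)/(N_j-\nu)\ge3$. The underlying product state is thermal, and the derivation of Eqs. (8) and (9) is unchanged.

Fix $s$ and $w_s$, consider one party, and drop the index $j$. Let $M$ be $K$ times the Fisher matrix, so that $0\le M\le\mathbb I$. Let $\phi(z_s)=\mathbb E[\hat x|w_s,z_s]$, where $\hat x$ now denotes the whole vector. Then $\mathbb E|\hat x|^2=K\,\mathrm{Tr}M$, $\mathbb E\phi=0$ and $\mathbb E\nabla\phi=M$. If $H$ is the squared norm of the Hermite components of $\phi$ of degree at least two,

$$\mathbb E|\phi|^2=s\,\mathrm{Tr}M^2+H,\qquad \mathbb E|\nabla\phi|^2\ge\mathrm{Tr}M^2+2H/s.$$

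On the underlying product state the Fisher matrix is at most $\mathbb I/g$. The Cramér–Rao inequality thus gives $\mathbb E|\hat x|^2\ge\mathbb E|\phi|^2+g\,\mathbb E|\nabla\phi|^2$. Eliminating $H$,

$$\mathbb E|\phi|^2\le\frac{s}{s+2g}\,\mathrm{Tr}(KM+gM^2).$$

Since $2\,\mathbb E\,\hat x_A\!\cdot\hat x_B\le\mathbb E|\phi_A|^2+\mathbb E|\phi_B|^2$, Eqs. (8) and (9) give

$$2f'(s)\le\sum_j\frac{\omega g_js}{s+2g_j}\,\mathbb E\,\mathrm{Tr}(\theta_jM_j+M_j^2),\qquad \theta_A=\frac{K_A}{g_A}+\frac{s(s+2g_A)}{g_BK_A}, \tag{13}$$

with $\theta_B$ defined symmetrically. For $s\le1$ we have $\theta_A\le1+1/g_A+2/g_B\le2$, and likewise $\theta_B\le2$.

In the original units the conditional state is a displaced thermal state, with variance $1/(2u)$ for some $u\in[\frac34,1]$. Every physical $L$-mode matrix $\Gamma'$ satisfies $\mathrm{Tr}(\Gamma'+\mathbb I/2)^{-1}\le2L$. This is because $\Gamma'$ dominates a pure covariance matrix, whose eigenvalues come in pairs with product $\frac14$. Apply this to $\Gamma'=F^{-1}-\mathbb I/(2u)$, which is physical by Eq. (5), and treat singular $F$ by continuity. The eigenvalues $\mu_k$ of $M$ then obey

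$$\sum_k\frac{u\mu_k}{1-(1-u)\mu_k}\le L.$$

Because $(1-u)(\theta+2)\le1$, the function $(\theta+\mu)[1-(1-u)\mu]$ is nondecreasing on $[0,1]$, and so is at most $(\theta+1)u$. It follows that $\mathrm{Tr}(\theta M+M^2)\le(\theta+1)L$. With this value the right-hand side of Eq. (13) equals $L\ell'(s)$. Hence $I(X;Y)\le L\ell(1)/2=LJ_{\rm hom}$, which proves (III).

The same argument shows that *homodyne detection is optimal, for every $L$ and at any energy, for all two-mode Gaussian states with standard form $\sigma_{AB}=\mathrm{diag}(c,0)$.* These states are separable [17], so $\sigma$ dominates a physical product covariance. By symmetry under time reversal, we may take the latter to be diagonal. The state is then a product state with diagonal covariance, subjected to a common displacement of the positions alone. The matrices $M_j$ are now $L\times L$, and $\mathrm{Tr}(\theta M+M^2)\le(\theta+1)L$ follows from $M\le\mathbb I$.

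We now turn to the role of the separability threshold. For bright states, (II) covers all of the separable region except a thin layer. The next result shows that such a layer cannot be avoided. Let $T=(N_A+1)(N_B+1)-c^2$ and $q=c/\sqrt{N_AN_B}$, and note that $q\ge1$ exactly when $\nu\le0$.

**(IV)** *If $q^{m-1}(1-T/m)>r$ for some positive integer $m$, then $J_2(\varrho)>J_{\rm het}$. In particular, double heterodyne detection is never optimal for an STS with $\nu\le0$.*

The second statement follows from the first by taking $m>T/(1-r)$. The proof perturbs the coherent-state POVM at order $m$, in the spirit of the Hermite perturbations used for classical Gaussian networks [18]. The moments involved are those of the Hillery–Zubairy entanglement criteria [19].

For a mode with annihilation operator $\hat a$ and for real $\epsilon$, define

$$|v_\alpha\rangle=\big[1+\epsilon(\bar\alpha^m-\hat a^{\dagger m})\big]|\alpha\rangle,\qquad R=[\hat a^m,\hat a^{\dagger m}].$$

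The operator $R$ is a polynomial in $\hat a^\dagger\hat a$, and it is positive. From $\int\alpha^k\bar\alpha^l|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi=\hat a^k\hat a^{\dagger l}$ we get $\int|v_\alpha\rangle\langle v_\alpha|\,d^2\alpha/\pi=W$, where $W=1+\epsilon^2R$. Therefore

$$\Pi_\epsilon(\alpha)=\pi^{-1}W^{-1/2}|v_\alpha\rangle\langle v_\alpha|W^{-1/2} \tag{14}$$

is a POVM. Before the factors $W^{-1/2}$ are applied, the same identity gives $\hat aW+\epsilon m\hat a^{\dagger m-1}$ for the moment of $\alpha$. For the moment of $|\alpha|^2$ it gives $\hat a\hat a^\dagger W+\epsilon m(\hat a^m+\hat a^{\dagger m})+\epsilon^2mR$. Thus

$$\begin{aligned}\int\alpha\,\Pi_\epsilon\,d^2\alpha&=\hat a+\epsilon m\,\hat a^{\dagger m-1}+\tfrac12\epsilon^2[\hat a,R]+O(\epsilon^3),\\ \int|\alpha|^2\,\Pi_\epsilon\,d^2\alpha&=\hat a\hat a^\dagger+\epsilon m(\hat a^m+\hat a^{\dagger m})+\epsilon^2mR+O(\epsilon^3).\end{aligned}\tag{15}$$

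These expansions hold in expectation on Gaussian states, since $0\le W^{-1/2}-1+\epsilon^2R/2\le\epsilon^4R^2$ and all moments are finite.

Let the parties use Eq. (14) with parameters $\epsilon_A,\epsilon_B>0$, which tend to zero at a fixed ratio. Denote the joint density of the outcomes $\alpha_A,\alpha_B$ by $p_\epsilon$, and its marginals by $p^j_\epsilon$. With $D$ the relative entropy,

$$I(X;Y)=\mathbb E_\epsilon[i_0]+D(p_\epsilon\|p_0)-\sum_jD(p^j_\epsilon\|p^j_0), \tag{16}$$

where

$$i_0=\ln\frac{p_0}{p_0^Ap_0^B}=\text{const}+\frac{2c}{T}\,\mathrm{Re}\,\alpha_A\alpha_B-\sum_j\Lambda_j|\alpha_j|^2,\qquad \Lambda_j=\frac{c^2}{(N_j+1)T}.$$

We evaluate the first term of Eq. (16) with Eq. (15) and Wick's theorem, using $\langle\hat a\hat b\rangle=c$. Terms linear in $\epsilon$ vanish by phase symmetry. Write $R_j=\langle R\rangle_{\varrho_j}=m!\,[(N_j+1)^m-N_j^m]$ and $R_j'=dR_j/dN_j$. To second order, $\mathbb E|\alpha_j|^2$ increases by $\epsilon_j^2mR_j$, while $\mathbb E\,\alpha_A\alpha_B$ increases by

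$$m\,m!\,c^{m-1}\epsilon_A\epsilon_B+\frac c2\sum_j\epsilon_j^2R_j'.$$

Since $(N_j+1)R_j'-mR_j=-m\,m!\,N_j^{m-1}$, we obtain

$$\mathbb E_\epsilon[i_0]=J_{\rm het}+m\,m!\Big[\frac{2c^m}{T}\epsilon_A\epsilon_B-\sum_j\Lambda_jN_j^{m-1}\epsilon_j^2\Big]+o(\epsilon^2). \tag{17}$$

For the remaining terms, note that the thermal state $\varrho_j$ commutes with $W$ and that $(1-\epsilon_j^2R)\varrho_j\le W^{-1}\varrho_j\le\varrho_j$. Consequently

$$\frac{p^j_\epsilon}{p^j_0}=1+\epsilon_j\psi_j+O(\epsilon^2),\qquad \psi_j=2(1-\chi_j^m)\,\mathrm{Re}\,\alpha_j^m,\qquad \chi_j=\frac{N_j}{N_j+1},$$

with a remainder bounded by $\epsilon^2$ times a polynomial in $|\alpha_j|$. Using $0\le t\ln t-t+1\le(t-1)^2$ and dominated convergence, we find $D(p^j_\epsilon\|p^j_0)=\frac12\epsilon_j^2\,\mathbb E_0\psi_j^2+o(\epsilon^2)$.

For the joint term we use the variational inequality $D(p_\epsilon\|p_0)\ge\mathbb E_\epsilon\Phi-\ln\mathbb E_0e^\Phi$ [12]. Take $\Phi=\sum_j\epsilon_j\Phi_j(\alpha_j)$, with $\Phi_j$ bounded and centered. Expand to second order, and then let $\Phi_j\to\psi_j$ in mean square. The three relative entropies in Eq. (16) together contribute at least

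$$-\epsilon_A\epsilon_B\,\mathbb E_0\psi_A\psi_B+o(\epsilon^2)\ \ge\ -2\,m!\,c^m\epsilon_A\epsilon_B+o(\epsilon^2).$$

Adding Eq. (17),

$$I(X;Y)-J_{\rm het}\ge m\,m!\Big[2c^m\Big(\frac1T-\frac1m\Big)\epsilon_A\epsilon_B-\sum_j\Lambda_jN_j^{m-1}\epsilon_j^2\Big]+o(\epsilon^2).$$

As $\sqrt{\Lambda_A\Lambda_B}=cr/T$, the bracket is positive for a suitable ratio $\epsilon_A/\epsilon_B$ exactly when $q^{m-1}(1-T/m)>r$. This proves (IV).

To compare with all Gaussian strategies, we use the fact that their supremum on an STS is $\max(J_{\rm hom},J_{\rm het})$ [9]. We include a short derivation. It suffices to consider pure $\Gamma_j$, since mixed ones only add noise to the outcomes. Let $M_j=\sigma_j(\sigma_j+\Gamma_j)^{-1}$ and $k=c^2/ab$. After reversing the momentum of $B$,

$$e^{-2I_G}=1-k\,\mathrm{Tr}M_AM_B+k^2\det M_A\det M_B.$$

For some $y_j\in[0,1]$, the matrix $M_j$ has determinant $y_j(1+\chi_j)^2/4$, trace $1+\chi_jy_j$ and squared eigenvalue gap $(1-y_j)(1-\chi_j^2y_j)$. Aligning the eigenvectors and using the arithmetic–geometric mean inequality, we get

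$$\mathrm{Tr}M_AM_B\le\tfrac12(1+\chi_Ay_A)(1+\chi_By_B)+\tfrac14\big[(1-y_A)(1-\chi_B^2y_B)+(1-y_B)(1-\chi_A^2y_A)\big].$$

The resulting lower bound on $e^{-2I_G}$ is affine in each $y_j$, so its minimum lies at a corner of the unit square. It equals $e^{-2J_{\rm hom}}$ at $(0,0)$ and $e^{-2J_{\rm het}}$ at $(1,1)$. At the other two corners it is at least $e^{-2J_{\rm hom}}$, which proves the claim.

Heterodyne detection is the better of the two when $16\,ab(ab-c^2)\ge(2a+2b+1)^2$. Since $ab-c^2\ge\tilde d_-(a+b)/2$, $ab\ge\min(a,b)(a+b)/2$ and $a+b\ge1$, this holds whenever $\tilde d_-\min(a,b)\ge\frac94$. Combining (II) and (IV), we obtain the following dichotomy.

*Fix $\tilde d_->0$. For every STS with this value of $\tilde d_-$ and sufficiently large $\min(N_A,N_B)$, Gaussian measurements attain the two-sided discord if and only if $\tilde d_->\frac12$.*

Explicitly, it suffices that $\min(N_A,N_B)\ge1/\nu$ when $\nu>0$, and that $\min(a,b)\ge9/(4\tilde d_-)$ when $\nu\le0$.

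Symmetric STS, with $N_A=N_B=N$, illustrate these results. For $N=c=2$ the state is separable, and the best Gaussian strategy is heterodyne detection, with $J_{\rm het}=\ln\frac95$. Here $q=1$, $T=5$ and $r=\frac23$, so the POVM (14) with $m=16$ does strictly better. A non-Gaussian advantage thus requires no entanglement. It also survives inside the separable region. For $\nu=\gamma/N^2$ and $m=\lceil4N^2\rceil$, we have

$$q^{m-1}(1-T/m)-r=\frac{\frac12-4\gamma}{N}+O(N^{-2}).$$

For large $N$, Gaussian optimality therefore fails at any fixed $0\le\gamma<\frac18$, whereas it holds for $\nu\ge1/N$. At fixed $\tilde d_->\frac12$, Eq. (12) gives the exact high-energy limit $C_2\to\ln[1+1/(2\tilde d_-)]$. This value tends to $\ln2$ as the threshold is approached, compared with $2\ln2-1$ for the one-sided discord [2].

In conclusion, we have carried the optimization of Ref. [2] over to the case in which both parties measure, with no restriction on their POVMs. Gaussian measurements are optimal, and the extractable information is additive over copies, for sufficiently noisy multimode states, for the two families of separable STS in (II) and (III), and for two-mode states correlated in a single quadrature. Unlike in the one-sided problem, heterodyne detection is optimal for no entangled STS, and for bright STS the boundary of Gaussian optimality converges to the separability threshold. Our results do not classify all STS. They leave open part of the layer $0\le\nu\min(N_A,N_B)<1$, as well as the mixed entangled states whose best Gaussian strategy is homodyne detection. Where (IV) applies, we have shown that a strict gain exists, but its size and the optimal measurement remain to be determined.

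---

[1] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

[2] P. Giorda and M. G. A. Paris, Phys. Rev. Lett. **105**, 020503 (2010).

[3] G. Adesso and A. Datta, Phys. Rev. Lett. **105**, 030501 (2010).

[4] S. Pirandola, G. Spedalieri, S. L. Braunstein, N. J. Cerf, and S. Lloyd, Phys. Rev. Lett. **113**, 140405 (2014).

[5] G. Adesso, arXiv:2608.01909.

[6] Y. Gao and G. Adesso, arXiv:2611.22915.

[7] M. Koashi and A. Winter, Phys. Rev. A **69**, 022309 (2004).

[8] B. M. Terhal, M. Horodecki, D. W. Leung, and D. P. DiVincenzo, J. Math. Phys. **43**, 4286 (2002); M. Piani, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. **100**, 090502 (2008); S. Wu, U. V. Poulsen, and K. Mølmer, Phys. Rev. A **80**, 032319 (2009).

[9] L. Mišta, Jr., R. Tatham, D. Girolami, N. Korolkova, and G. Adesso, Phys. Rev. A **83**, 042325 (2011).

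[10] M. Bradshaw, P. K. Lam, and S. M. Assad, arXiv:1811.08066.

[11] A. S. Holevo, IEEE Trans. Inf. Theory **66**, 5634 (2020).

[12] R. M. Gray, *Entropy and Information Theory* (Springer, New York, 2011).

[13] A. J. Stam, Inf. Control **2**, 101 (1959).

[14] J. Lehec, Ann. Inst. H. Poincaré Probab. Statist. **49**, 885 (2013).

[15] H. P. Yuen and M. Lax, IEEE Trans. Inf. Theory **19**, 740 (1973).

[16] H. Gebelein, Z. Angew. Math. Mech. **21**, 364 (1941).

[17] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).

[18] E. Abbe and L. Zheng, IEEE Trans. Inf. Theory **58**, 721 (2012).

[19] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).
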